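# Integration contours without sign problem and application to complex Langevin dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the phase of a complex weight can be removed by deforming the domain of integration. In one variable this may be impossible. We prove that in two or more variables it is possible for every polynomial action whose leading part has positive real part, provided that the partition function does not vanish. The same holds for zero-free holomorphic weights on tori and on products of unitary groups. With one auxiliary angle, it holds for arbitrary holomorphic weights on compact connected groups. The contours are smooth and immersed, and their average phase is exactly one. For polynomial actions we deduce that exact complex normalizing flows exist, which answers a question of Lawrence and Yamauchi. We also obtain a kernel along the contour for which the complex Langevin method converges to the correct limit.

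## 1. Introduction, definitions and first results.

Complex weights appear in quantum field theory in real time, at finite density and in the presence of topological terms. They cannot be sampled directly, and treating the phase as an observable typically produces cancellations which are exponential in the volume. This is the sign problem. One of the main strategies against it is to move the domain of integration into the complexified space. Lefschetz thimbles [7] and numerically optimized contours [14] are two instances. Surveys can be found in [2, 3].

Let $M$ be a real manifold of dimension $n$, and let $\Omega$ be a holomorphic $n$-form on a complexification $M^{\mathbb C}$. The quantities to be computed are
$$Z=\int_M\Omega,\qquad \langle f\rangle=\frac1Z\int_Mf\,\Omega,$$
for holomorphic $f$. By Stokes' theorem, they do not change when the inclusion of $M$ is deformed into another map $\varphi:M\to M^{\mathbb C}$, with suitable decay if $M$ is not compact. The *average phase* $|Z|/\int_M|\varphi^*\Omega|$ does change.

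**Definition 1.1.** A smooth map $\varphi:M\to M^{\mathbb C}$ is a *perfect contour* if $Z^{-1}\varphi^*\Omega$ is a strictly positive probability density on $M$.

A perfect contour is an immersion, and its average phase equals one.

Lawrence and Yamauchi [10] raised the question of the existence of such contours, and of the closely related complex normalizing flows. They noted that these do not exist in complete generality. They also gave heuristic reasons to expect them in many theories of interest, including real-time scalar fields, even when the thimbles have a severe sign problem. Our first result settles the question for polynomial actions.

**Theorem 1.2 (Polynomial actions).** *Let $n\ge2$. Let $S$ be a complex polynomial on $\mathbb C^n$ of degree $d\ge2$, whose homogeneous part $P$ of degree $d$ satisfies $\operatorname{Re}P>0$ on $\mathbb R^n\setminus\{0\}$. Set $\Omega=e^{-S}dz_1\wedge\dots\wedge dz_n$ and assume that $Z\neq0$. Then there exist a smooth proper immersion $\varphi:\mathbb R^n\to\mathbb C^n$ and a smooth probability density $p>0$ such that*

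1. $e^{-S(\varphi)}\det D\varphi=Z\,p$;
2. *for every polynomial $f$, we have $f\circ\varphi\in L^2(p)$ and $\int (f\circ\varphi)\,p\,dx=\langle f\rangle$;*
3. *for some $c,C>0$, all $x\in\mathbb R^n$ and all $s\in[0,1]$,*
$$|\varphi(x)|\le C(1+|x|),\qquad \operatorname{Re}S\big((1-s)x+s\varphi(x)\big)\ge c|x|^d-C .$$

The last point says that $\varphi$ is reached from $\mathbb R^n$ through contours on which the weight decays. For compact variables we prove the following, where $\mathbb T=\mathbb R/\mathbb Z$.

**Theorem 1.3 (Compact variables).** *Let $G$ be a compact connected Lie group of positive dimension, and let $M=G\times\mathbb T$. Let $\Omega$ be a holomorphic form of top degree without zeros on $G^{\mathbb C}\times\mathbb C/\mathbb Z$. If $Z\ne0$, there is a perfect contour homotopic to the inclusion of $M$.*

This covers every entire action on $U(1)^n$ for $n\ge2$, and on $U(N)^L$ for $N\geq 2$. Other groups, and weights with zeros such as that of lattice QCD, are covered after adding one angle (Corollary 3.1).

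Two lines of earlier work are close to ours.

The first concerns *positive representations*, that is, probability measures on $M^{\mathbb C}$ which reproduce the values $\langle f\rangle$. Their existence is known in great generality, by Weingarten [20], Salcedo [16], and Seiler and Wosiek [17]. Such a measure need not be the restriction of $\Omega$ to any contour. In particular, positive representations exist in one variable in cases where perfect contours do not.

The second concerns obstructions. In [11], Lawrence and Yamauchi bound the attainable average phase by convex duality. They conclude that two-dimensional $U(1)$ gauge theory has, at certain complex couplings, an exponential sign problem which no deformation removes. Theorem 1.3 shows that this conclusion cannot hold in the class of all immersed contours. We return to this point in Section 3.3.

Submanifolds on which a holomorphic volume form has constant phase also occur in geometry, under the name of special totally real submanifolds [12].

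Let us describe the proof. We cut $M$ into thin layers along compact hypersurfaces, chosen so that each layer has positive total weight. Each layer is then replaced by a ribbon which makes long excursions close to a complex hypersurface. Since $\Omega$ vanishes on complex hypersurfaces, the travel itself creates no phase. The weight is deposited far from $M$, where its oscillating modes are damped. This damping is the mechanism behind the positive representations of [16, 17]. The use of many thin folds is inspired by convex integration [9], although our folds are not small and no h-principle is invoked. The steps are
$$
\begin{array}{ccccc}
\text{Flat ribbons}&\Rightarrow&\text{Ribbons for }\Omega&\Rightarrow&\text{Perfect contours}\\
&&\Uparrow&&\Downarrow\\
&&\text{Layers of positive weight}&&\text{Flows and kernels.}
\end{array}
$$

These are existence results. Our contours may intersect themselves, and we do not claim that they are graphs over $M$. We give no useful bound on the cost of computing them, so there is no conflict with the hardness result of Troyer and Wiese [19].

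Section 2 contains the construction of ribbons. Theorems 1.2 and 1.3 are proved in Section 3, together with examples. Section 4 treats normalizing flows and complex Langevin dynamics. Two technical lemmas are proved in the Appendix.

## 2. From the flat form to general weights

In this section $\Sigma$ is one of the following:

- the sphere $S^{n-1}$, $n\ge2$, with the action of $G=SO(n)$;
- a compact connected Lie group $G$ of positive dimension, acting on itself by left translations.

Its complexification $\Sigma^{\mathbb C}$ is the quadric $\{w\in\mathbb C^n:\sum w_j^2=1\}$, or $G^{\mathbb C}$. The invariant probability volume form $\sigma$ on $\Sigma$ extends to a $G^{\mathbb C}$-invariant holomorphic form without zeros on $\Sigma^{\mathbb C}$. Means are taken with respect to $\sigma$.

A *polynomial* on $\Sigma$ is a complex function belonging to a finite-dimensional $G$-invariant subspace of $C^\infty(\Sigma)$. Polynomials extend holomorphically to $\Sigma^{\mathbb C}$. They form an algebra which is stable under conjugation on $\Sigma$ and dense in $C^2(\Sigma)$.

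Let $V_1,\dots,V_q$ be a basis of the Lie algebra of $G$, orthonormal for an invariant scalar product. We also regard them as vector fields on $\Sigma$. They are skew-adjoint in $L^2(\sigma)$. The operator $\Delta=\sum V_j^2$ is elliptic, and its kernel consists of the constants.

### 2.1. Ribbons.

Let $\rho$ be a holomorphic function without zeros on $\Sigma^{\mathbb C}\times\mathbb C$, and set
$$\Omega_\rho=\rho(w,u)\,du\wedge\sigma .$$

**Definition 2.1.** Let $g_0,g_1:\Sigma\to\mathbb C$ be smooth. A *ribbon* from $g_0$ to $g_1$ is a smooth map
$$\Sigma\times[0,1]\ni(x,t)\longmapsto\big(\gamma(t)x,\ u(x,t)\big)\in\Sigma^{\mathbb C}\times\mathbb C$$
with the following properties:

- $\gamma$ is a contractible loop in $G^{\mathbb C}$, equal to the identity near $t=0$ and $t=1$;
- $u(\cdot,0)=g_0$ and $u(\cdot,1)=g_1$;
- the pull-back of $\Omega_\rho$ is $p\,dt\wedge\sigma$ with $p>0$.

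When $\rho\equiv1$ we speak of a *flat* ribbon.

If $F$ is holomorphic on $\Sigma^{\mathbb C}\times\mathbb C$, then $F\Omega_\rho$ is the differential of $\big(\int_0^u(F\rho)(w,s)\,ds\big)\sigma$. Hence, by Stokes' theorem,
$$\int_{\text{ribbon}}F\,\Omega_\rho=\int_\Sigma\Big(\int_{g_0(x)}^{g_1(x)}(F\rho)(x,s)\,ds\Big)\sigma. \tag{2.1}$$
Define
$$\mathcal M(g)=\int_\Sigma\Big(\int_0^{g(x)}\rho(x,s)\,ds\Big)\sigma .$$
Taking $F=1$ in (2.1), we see that a ribbon can exist only if $\mathcal M(g_1)-\mathcal M(g_0)$ is real and positive. For real-analytic ends this is the only condition.

**Theorem 2.2 (Existence of ribbons).** *Let $g_-,g_+:\Sigma\to\mathbb C$ be real-analytic, with $\mathcal M(g_+)-\mathcal M(g_-)>0$. Then there is a ribbon from $g_-$ to $g_+$.*

The proof is given in Section 2.3. It uses two elementary operations.

*Gluing.* A ribbon ending at $g$ can be joined smoothly to a ribbon starting at $g$. Near the junction we have $\gamma(t)x=x$, and
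$$U(x,t)=\int_{g(x)}^{u(x,t)}\rho(x,s)\,ds$$
is real, with $\partial_tU=p>0$ on both sides. Let $U_\varepsilon$ be a mollification of $U$ in $t$, and let $\chi(t)$ be a fixed cut-off which has small support and equals one near the junction. For small $\varepsilon$, the function $\chi U_\varepsilon+(1-\chi)U$ is smooth and has positive $t$-derivative. Since $\rho\ne0$, it determines a new smooth $u$.

*Transfer.* Let $E\subset\Sigma^{\mathbb C}$ be compact and let $g$ be holomorphic near $E$. Consider
$$T_g(w,u)=\Big(w,\ \int_{g(w)}^u\rho(w,s)\,ds\Big). \tag{2.2}$$
Since $\sigma$ has top holomorphic degree in $w$, we have $T_g^*\Omega_1=\Omega_\rho$. By compactness there are $a,\varepsilon>0$, depending only on $\rho$, $E$ and a bound for $\sup_E|g|$, with the following property. For each $w\in E$, the second component of (2.2) is injective on $\{|u-g(w)|<a\}$, and its image contains the disc of radius $\varepsilon$ about $0$. Therefore $T_g^{-1}$ turns a flat ribbon contained in $E\times\{|u|<\varepsilon\}$ into a ribbon for $\rho$.

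### 2.2. The flat form.

**Proposition 2.3.** *Let $\mathcal F$ be a compact subset of $C^2(\Sigma)$ consisting of functions of mean one. There are $\delta>0$ and a compact set $\mathcal E\subset\Sigma^{\mathbb C}\times\mathbb C$ with the following property. If $f$ is smooth, has mean one and lies within $C^2$-distance $\delta$ of $\mathcal F$, then there is a flat ribbon from $0$ to $f$ contained in $\mathcal E$.*

*Proof.* Flat ribbons are preserved by $(w,u)\mapsto(w,cu)$ for $c>0$. They are also preserved by $(w,u)\mapsto(w,u+h(w))$ for every polynomial $h$. By gluing, it follows that
$$\mathcal C=\{h\text{ polynomial}:\ \text{there is a flat ribbon from }0\text{ to }h\}$$
is a convex cone. By (2.1), its elements have positive mean.

Let $\delta_0$ be given by Lemma 2.5 below, for some fixed neighbourhood $\mathcal N$. Let $f_0\in\mathcal F$. By Lemma 2.4 below, there is $h\in\mathcal C$ with $\|f_0-\frac12-h\|_{C^2}<\delta_0/4$. If $f$ is smooth, has mean one and satisfies $\|f-f_0\|_{C^2}<\delta_0/4$, then
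$$f=h+\tfrac12(1+r),$$
where $r$ has real mean and $\|r\|_{C^2}<\delta_0$.

Go from $0$ to $h$ by a fixed ribbon. Then follow the ribbon of Lemma 2.5, multiplied by $\frac12$ and translated by $h$. The result lies in a compact set depending only on $f_0$. A finite covering of $\mathcal F$ completes the proof. $\square$

Both lemmas rest on one formula. Let $V$ belong to the Lie algebra of $G$, let $Y$ be a real function, and set $\Psi(x,t)=\exp(iY(t)V)x$. The invariance of $\sigma$ gives $\Psi^*\sigma=\sigma+iY'\,dt\wedge\iota_V\sigma$. Hence $(\Psi,u)$ pulls the flat form back to
$$\big(\partial_tu-iY'\,Vu\big)\,dt\wedge\sigma. \tag{2.3}$$
This expression is linear in $u$. It vanishes when $u=h\circ\Psi$ with $h$ holomorphic.

**Lemma 2.4.** *The closure of $\mathcal C$ in $C^2(\Sigma)$ contains every $C^2$ function of positive mean.*

*Proof.* Let $b$ be a polynomial with $Vb=i\lambda b$, where $V$ is one of the $V_j$ and $\lambda$ is real and nonzero. Let $b^*$ be the polynomial which equals $\bar b$ on $\Sigma$. For real $y$, put
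$$h=1+b+e^{-2\lambda y}b^* .$$
For $x\in\Sigma$ we have
$$h\big(\exp(iyV)x\big)=1+2e^{-\lambda y}\operatorname{Re}b(x).$$
This is real, and it is larger than $1/2$ when $\lambda y$ is large.

Choose $Y\in C_c^\infty(0,1)$ equal to $y$ on $[\frac13,\frac23]$. Choose a smooth non-decreasing $\chi$, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. Set
$$u=\tfrac t2+\chi(t)\big(h\circ\Psi-\tfrac12\big).$$
By (2.3), the density is $\frac12+\chi'(t)(h\circ\Psi-\frac12)\ge\frac12$. Thus $h\in\mathcal C$. Letting $\lambda y\to+\infty$ shows that $1+b\in\overline{\mathcal C}$.

Now let $k$ be a polynomial of mean zero. In a finite-dimensional invariant space containing $k$, write $k=\sum_jV_j(V_j\Delta^{-1}k)$. The range of a skew-adjoint operator is spanned by eigenvectors with nonzero eigenvalues. Hence $k=b_1+\dots+b_N$, where each $b_l$ is of the type considered above. Therefore
$$1+k=\frac1N\sum_{l=1}^N(1+Nb_l)\in\overline{\mathcal C}.$$
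The lemma follows by scaling and by the density of polynomials. $\square$

The next lemma removes the error left by this approximation.

**Lemma 2.5.** *For every compact neighbourhood $\mathcal N$ of $\Sigma$ in $\Sigma^{\mathbb C}$, there is $\delta_0>0$ with the following property. If $r$ is smooth, has real mean and satisfies $\|r\|_{C^2}<\delta_0$, then there is a flat ribbon from $0$ to $1+r$ contained in $\mathcal N\times\{|u|\le2\}$.*

*Proof.* Choose real functions $Y_1,\dots,Y_q\in C_c^\infty(0,1)$ with disjoint supports, such that
$$\int Y_j\,dt=0,\qquad\int (Y_j')^2\,dt=1 .$$
They can be taken uniformly small, so that the loop $\gamma=\exp(i\sum Y_jV_j)$ keeps $\Sigma$ inside $\mathcal N$.

Since $\operatorname{Im}r$ has mean zero, we may set $a_j=V_j\Delta^{-1}\operatorname{Im}r$. Define $u=A+iB$ by
$$A=t(1+\operatorname{Re}r)+\sum_jY_j'(t)\,a_j,\qquad B(\cdot,t)=\int_0^t\sum_jY_j'(s)\,V_jA(\cdot,s)\,ds .$$
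Then $u(\cdot,0)=0$ and $A(\cdot,1)=1+\operatorname{Re}r$. Since $\int sY_j'(s)\,ds=0$, we also have $B(\cdot,1)=\sum_jV_ja_j=\operatorname{Im}r$.

The supports of the $Y_j$ are disjoint, so (2.3) applies locally in $t$. The imaginary part of the density is $\partial_tB-\sum_jY_j'V_jA=0$. Its real part is
$$1+\operatorname{Re}r+\sum_jY_j''a_j+\sum_jY_j'\,V_jB .$$
Schauder estimates give $\|a_j\|_{C^2}\le C\|r\|_{C^2}$. Hence the density is $1+O(\|r\|_{C^2})$, and $u=t+O(\|r\|_{C^2})$. It remains to take $\delta_0$ small. $\square$

### 2.3. General weights.

The layers of positive weight are provided by the following lemma, which is proved in the Appendix.

**Lemma 2.6.** *Let $g_0,g_1$ be polynomials on $\Sigma$, and let $m=\mathcal M(g_1)-\mathcal M(g_0)$. They are joined by a smooth path $(g_\tau)_{0\le\tau\le1}$, in a finite-dimensional space of polynomials, such that $\mathcal M(g_\tau)=\mathcal M(g_0)+\tau m$.*

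*Proof of Theorem 2.2.* Put $m=\mathcal M(g_+)-\mathcal M(g_-)$.

*Step 1: polynomial ends.* Assume that $g_\pm$ are polynomials, and let $(g_\tau)$ be the path of Lemma 2.6 from $g_-$ to $g_+$. The functions $m^{-1}\rho(\cdot,g_\tau)\,\partial_\tau g_\tau$ have mean one, and they form a compact subset $\mathcal F$ of $C^2(\Sigma)$. Let $\delta$ and $\mathcal E$ be given by Proposition 2.3, and let $E$ be the projection of $\mathcal E$ on $\Sigma^{\mathbb C}$. The $g_\tau$ are uniformly bounded on $E$. The constants $a,\varepsilon$ of the transfer may therefore be chosen independently of $\tau$.

With these data fixed, take a large integer $N$. For $0\le k<N$ set
$$f_k(x)=\frac Nm\int_{g_{k/N}(x)}^{g_{(k+1)/N}(x)}\rho(x,s)\,ds .$$
Each $f_k$ has mean exactly one, and its $C^2$-distance to $\mathcal F$ is $O(1/N)$. So there is a flat ribbon in $\mathcal E$ from $0$ to $f_k$.

Multiply the second coordinate of this ribbon by $m/N$. For large $N$ the result lies in $E\times\{|u|<\varepsilon\}$, and $T_{g_{k/N}}^{-1}$ turns it into a ribbon for $\rho$ starting at $g_{k/N}$. For large $N$ we also have $|g_{(k+1)/N}-g_{k/N}|<a$ on $\Sigma$, so by injectivity this ribbon ends at $g_{(k+1)/N}$. We glue the $N$ ribbons together.

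*Step 2: real-analytic ends.* Let $\mathcal N$ be a compact neighbourhood of $\Sigma$ near which $g_-$ and $g_+$ are holomorphic. Let $a,\varepsilon$ be transfer constants valid for both on $\mathcal N$. Fix $0<\eta<\min(\varepsilon,m)/3$, and define $g'$ by
$$\int_{g_-(x)}^{g'(x)}\rho(x,s)\,ds=\eta,\qquad |g'-g_-|<a .$$

There are polynomials $h_k\to g'$ in $C^2$ with $\mathcal M(h_k)=\mathcal M(g')$. To obtain them, start from any sequence of polynomials converging to $g'$ in $C^2$. Fix a polynomial $v$ with $\int\rho(\cdot,g')\,v\,\sigma\neq0$. By Hurwitz's theorem, adding a suitable $c_kv$ with $c_k\to0$ gives the required value of $\mathcal M$.

We then have
$$\int_{g_-(x)}^{h_k(x)}\rho(x,s)\,ds=\eta\,(1+r_k(x)),$$
where $r_k$ has mean zero and tends to $0$ in $C^2$. For large $k$, take the ribbon of Lemma 2.5, multiply it by $\eta$ and apply $T_{g_-}^{-1}$. This is a ribbon from $g_-$ to a polynomial $h_-$ with $\mathcal M(h_-)=\mathcal M(g_-)+\eta$.

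Replacing $t$ by $1-t$ and $u$ by $-u$ turns a flat ribbon from $0$ to $f$ into one from $-f$ to $0$. The same argument therefore gives a ribbon from a polynomial $h_+$ to $g_+$, with $\mathcal M(h_+)=\mathcal M(g_+)-\eta$. Since $m-2\eta>0$, Step 1 joins $h_-$ to $h_+$. $\square$

## 3. Perfect contours and examples.

### 3.1. Compact variables.

*Proof of Theorem 1.3.* Take $\Sigma=G$, and orient $M$ by $du\wedge\sigma$. Write $Z^{-1}\Omega=\Omega_\rho$, where $\rho$ is $1$-periodic in $u$. Then $\mathcal M(1)-\mathcal M(0)=1$, so Theorem 2.2 gives a ribbon from $0$ to $1$.

Its two ends coincide in $G^{\mathbb C}\times\mathbb C/\mathbb Z$. Gluing them gives a smooth map on $G\times\mathbb T$ with positive density. Contracting $\gamma$, and interpolating linearly between $u(x,t)$ and $t$, gives a homotopy to the inclusion. In particular the total mass is one. $\square$

The map $(k,u)\mapsto k\operatorname{diag}(e^{2\pi iu},1,\dots,1)$ identifies $SU(N)\times\mathbb T$ with $U(N)$, and extends to a biholomorphism of the complexifications. Theorem 1.3 thus applies to $U(N)^L$ whenever its dimension is at least two.

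**Corollary 3.1 (Weights with zeros).** *Let $G$ be a compact connected Lie group of positive dimension. Let $\rho_0$ be any holomorphic function on $G^{\mathbb C}$ with $\int_G\rho_0\,\sigma\neq0$. Then the weight*
$$\rho(w,u)=\exp\big(-2\pi iu+\rho_0(w)e^{2\pi iu}\big)$$
*on $G\times\mathbb T$ has marginal $\rho_0$ on $G$, and it admits a perfect contour homotopic to $G\times\mathbb T$.*

*Proof.* Expanding the exponential gives $\int_0^1\rho(w,u)\,du=\rho_0(w)$. Since $\rho$ has no zeros, Theorem 1.3 applies. $\square$

The corollary includes $SU(3)$ lattice gauge theory with a fermion determinant, at any chemical potential for which $Z\ne0$. We do not know whether the auxiliary angle can be dispensed with in this generality.

### 3.2. Polynomial actions.

Keep the assumptions of Theorem 1.2. Let $c_n=|S^{n-1}|/Z$, where $|S^{n-1}|$ is the area of the unit sphere. Far from the origin, the phase can be removed on each ray separately. The following lemma is proved in the Appendix.

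**Lemma 3.2.** *There is a real-analytic function $r(x,\lambda)$, defined for $x\in S^{n-1}$ and large real $\lambda$, such that*
$$c_n\,e^{-S(rx)}\,r^{n-1}\,\partial_\lambda r=e^{-\lambda},\qquad r=\lambda^{1/d}P(x)^{-1/d}(1+o(1))\quad(\lambda\to\infty).$$
*The root is the principal one, and the estimate is uniform in $x$.*

*Proof of Theorem 1.2.* Take $\Sigma=S^{n-1}$ and $\pi(w,u)=e^uw$. Then $\pi^*(Z^{-1}\Omega)=\Omega_\rho$, with
$$\rho(w,u)=c_n\exp\big(nu-S(e^uw)\big).$$
Indeed, at real points this is the formula for polar coordinates, and both sides are holomorphic. The function $\rho$ has no zeros. We build the contour from three pieces.

*The cap.* Near $0$, choose a holomorphic function $\kappa$ with
$$\kappa(z)^n=\frac nZ\int_0^1e^{-S(sz)}s^{n-1}ds,$$
and set $\Theta(z)=\kappa(z)z$. Then
$$\det D\Theta=\kappa^n+\tfrac1n\,z\cdot\nabla(\kappa^n)=Z^{-1}e^{-S}.$$
The restriction of $\Theta^{-1}$ to a small real ball $B$, of radius $s_0$, thus has density one. It maps each ray into the complex line which contains that ray. In particular $\Theta^{-1}(s_0x)=e^{g_-(x)}x$, with $g_-$ real-analytic on $\Sigma$.

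*The end.* For $\lambda\ge\lambda_0$ we use the map $(x,\lambda)\mapsto r(x,\lambda)x$. By Lemma 3.2, it pulls $Z^{-1}\Omega$ back to $e^{-\lambda}d\lambda\wedge\sigma$. For large $\lambda_0$, the function $g_+=\log r(\cdot,\lambda_0)$ is well defined and real-analytic.

*The middle.* Suppose that $\arg s$ lies between $0$ and $-\arg P(x)/d$, up to a small error. Then $\operatorname{Re}(P(x)s^d)\ge c|s|^d$, uniformly in $x$. By Cauchy's theorem, for every polynomial $f$,
$$\int_0^\infty f(sx)e^{-S(sx)}s^{n-1}ds=\Big(\int_0^{e^{g_-(x)}}+\int_{e^{g_-(x)}}^{e^{g_+(x)}}+\int_{r(x,[\lambda_0,\infty))}\Big)f(sx)e^{-S(sx)}s^{n-1}ds. \tag{3.1}$$
Take $f=1$, multiply by $c_n$ and integrate over $\Sigma$. This gives
$$\mathcal M(g_+)-\mathcal M(g_-)=1-\operatorname{vol}(B)-e^{-\lambda_0},$$
which is positive for small $s_0$ and large $\lambda_0$. Theorem 2.2 provides a ribbon from $g_-$ to $g_+$, and we take its image under $\pi$.

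Near their boundaries, the cap and the end have the form $\pi(x,u(x,t))$ with positive density. The gluing of Section 2.1 therefore applies. We obtain a smooth map $\varphi$ on $\mathbb R^n$ satisfying (1). We choose the radial coordinate so that $\varphi(y)=r(x,|y|^d)\,x$ for large $|y|$, where $x=y/|y|$. In particular $\varphi$ is proper.

On the end, polynomials in $\varphi$ grow at most like powers of $\lambda$, so they belong to $L^2(p)$. The identity in (2) follows from (3.1) and from (2.1) with $F=f\circ\pi$.

Finally, as $|y|\to\infty$,
$$(1-s)y+s\varphi(y)=|y|\big(1-s+sP(x)^{-1/d}+o(1)\big)\,x .$$
The number $1-s+sP(x)^{-1/d}$ is bounded and bounded away from zero, and its argument lies between $0$ and $-\arg P(x)/d$. This proves (3). $\square$

**Example 3.3 (Scalar fields).** Theorem 1.2 applies directly to the lattice Bose gas with quartic interaction, at any chemical potential for which $Z\ne0$.

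It also covers real-time $\phi^4$ theory. There the leading part is $\sum a_jz_j^4$, with $a_j\neq0$ and $\operatorname{Re}a_j\ge0$. The oscillatory integral is given by the usual rotation $z_j=a_j^{-1/4}x_j$, after which the leading part is $\sum x_j^4$. So a perfect contour exists on every finite lattice with at least two sites, for every time extent, provided that $Z\ne0$. $\diamondsuit$

### 3.3. Example in one variable.

**Proposition 3.4 (One plaquette).** *There are real $\beta$ for which the weight $e^{i\beta\cos z}dz$ on $\mathbb R/2\pi\mathbb Z$ has $Z\ne0$, but admits no perfect contour homotopic to the circle. For the same $\beta$, the product of any number $n\ge2$ of copies admits a perfect contour homotopic to the torus.*

*Proof.* Let $2\le\beta\le3$ and $z=x+iy$. The modulus of the weight is $e^{\beta\sin x\sinh y}$. Consider a loop homotopic to the circle.

If the loop meets $\{|y|\le1\}$, it contains an arc of length one in $\{|y|\le2\}$. Otherwise $y$ has constant sign, and the modulus is at least one on a part of length at least $\pi$. In both cases
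$$\oint|e^{i\beta\cos z}|\,|dz|\ge e^{-3\sinh2}.$$
On a perfect contour the left-hand side would equal $|Z|=2\pi|J_0(\beta)|$. This is impossible for $\beta$ close to the zero of $J_0$ in $(2,3)$. The second assertion follows from Theorem 1.3. $\square$

**Remark 3.5.** Obstructions in one variable do not pass to products, for the following reason. A closed real $n$-form $\alpha$, with $|\alpha|\le|\Omega|$ on every real $n$-plane, gives the lower bound $\int|\varphi^*\Omega|\ge|\int_M\alpha|$. Bounds of this kind are the subject of [11].

For $n\ge2$, such an $\alpha$ must vanish on every $n$-plane containing a complex line. This forces $\alpha=\operatorname{Re}(h\Omega)$ with $|h|\le1$. The bidegrees $(n,1)$ and $(1,n)$ are distinct, so $d\alpha=0$ implies that $h$ is holomorphic. On $(\mathbb C/\mathbb Z)^n$ it is then constant, and the bound is no better than $|Z|$. In particular, a wedge product of admissible one-forms need not be admissible. $\diamondsuit$

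## 4. Links with normalizing flows and complex Langevin dynamics.

Let $\mu$ be the standard Gaussian measure on $\mathbb R^n$. A complex normalizing flow is a change of variables which transports $\mu$ onto the complex weight.

**Corollary 4.1 (Exact flows).** *Under the assumptions of Theorem 1.2, there is a smooth proper immersion $\Phi:\mathbb R^n\to\mathbb C^n$ such that*
$$e^{-S(\Phi(x))}\det D\Phi(x)=Z\,(2\pi)^{-n/2}e^{-|x|^2/2}. \tag{4.1}$$
*For every polynomial $f$, we have $f\circ\Phi\in L^2(\mu)$ and $\int f\circ\Phi\,d\mu=\langle f\rangle$.*

*Proof.* Greene and Shiohama [8] proved that, on a connected oriented manifold, two smooth positive volume forms with the same finite total mass are related by an orientation-preserving diffeomorphism. Choose such a diffeomorphism $\chi$ with $\chi^*(p\,dx)=\mu$, and set $\Phi=\varphi\circ\chi$. $\square$

The complex Langevin method of Parisi [15] and Klauder [6] attempts to compute $\langle f\rangle$ from a diffusion in $\mathbb C^n$. With a kernel $K=HH^T$, where $H$ is a complex matrix depending on the point, the equation is
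$$d\zeta_k=\sum_j\big(\partial_{z_j}K_{kj}-K_{kj}\,\partial_{z_j}S\big)\,dt+\sqrt2\sum_aH_{ka}\,dW_a. \tag{4.2}$$
Here $W$ is a real Brownian motion in $\mathbb R^n$. The method may converge to a wrong limit; see [5], and [13] for criteria which detect this. Kernels were introduced as a remedy [18] and are now sought numerically [4]. Their relation with changes of variables is well known [1]. Together with Corollary 4.1, this relation gives a correct kernel for every action covered by Theorem 1.2.

Put $H=D\Phi$, which is invertible by (4.1). For functions defined along $\Phi$, the derivatives $\partial_{z_j}$ are determined by $\partial_{x_a}=\sum_jH_{ja}\partial_{z_j}$. On restrictions of holomorphic functions they agree with the usual derivatives. Thus (4.2) makes sense along the contour.

**Corollary 4.2 (Correct kernels).** *Let $X$ solve $dX=-X\,dt+\sqrt2\,dW$, with $X_0=x\in\mathbb R^n$. Then $\zeta=\Phi(X)$ solves (4.2) for all times. For every polynomial $f$,*
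$$\big|\mathbb Ef(\zeta_t)-\langle f\rangle\big|\le C(x,f)\,e^{-t}\quad(t\ge1),\qquad \frac1t\int_0^tf(\zeta_s)\,ds\longrightarrow\langle f\rangle\quad\text{a.s.}$$

*Proof.* Let $J=\det H$. The symmetry of second derivatives gives $\sum_j\partial_{z_j}H_{ja}=\partial_{x_a}J/J$. Taking the logarithmic derivative of (4.1), we find
$$\sum_j\big(\partial_{z_j}H_{ja}-H_{ja}\partial_{z_j}S\big)=-x_a .$$
The drift in (4.2) is therefore
$$\sum_a\big(\partial_{x_a}H_{ka}-x_aH_{ka}\big)=\sum_a\big(\partial_{x_a}^2-x_a\partial_{x_a}\big)\Phi_k ,$$
and Itô's formula proves the first assertion.

The Ornstein–Uhlenbeck semigroup has spectral gap one, and the law of $X_1$ has a density in $L^2(\mu)$. Since $f\circ\Phi\in L^2(\mu)$, the Cauchy–Schwarz inequality gives the exponential estimate. The last assertion is the ergodic theorem for $X$. $\square$

**Remark 4.3.** The kernel is defined along the contour, which the process never leaves, with one value on each sheet. We do not claim that it extends to an entire function on $\mathbb C^n$. $\diamondsuit$

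## 5. Appendix

We prove Lemmas 2.6 and 3.2.

*Proof of Lemma 2.6.* We first construct an approximate path, by switching from $g_0$ to $g_1$ on a finely distributed set of measure close to $\tau$. We then correct it.

Put $f(x)=\int_{g_0(x)}^{g_1(x)}\rho(x,s)\,ds$, so that $\int f\sigma=m$. Let $\ell$ be a non-constant real polynomial on $\Sigma$, and set
$$\xi_N(x)=\operatorname{dist}(N\ell(x),2\mathbb Z)\in[0,1].$$
The critical set of $\ell$ has measure zero, so the images of $\sigma$ and $f\sigma$ under $\ell$ have integrable densities. Approximating these densities by step functions shows that, as $N\to\infty$,
$$\sigma(\xi_N<\tau)\to\tau,\qquad\int_{\{\xi_N<\tau\}}f\,\sigma\to\tau m,$$
uniformly in $\tau\in[0,1]$.

For $\delta>0$ define
$$\theta_\tau=\min\Big(1,\max\Big(0,\ \tau+\frac{\tau-\xi_N}{\delta}\Big)\Big),\qquad \tilde g_\tau=(1-\theta_\tau)g_0+\theta_\tau g_1 .$$
This is a continuous path from $g_0$ to $g_1$, bounded by $b=\max(\|g_0\|_\infty,\|g_1\|_\infty)$. Outside $\{|\xi_N-\tau|\le\delta\}$, the function $\theta_\tau$ is the indicator of $\{\xi_N<\tau\}$. Given $\eta>0$, we may thus choose $\delta$ small, and then $N$ large, so that
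$$\sup_\tau\big|\mathcal M(\tilde g_\tau)-\mathcal M(g_0)-\tau m\big|<\eta. \tag{5.1}$$

By the Stone–Weierstrass theorem, we can approximate $\tilde g$ uniformly by a polynomial in $(x,\tau)$. We then subtract the linear interpolation of the errors at $\tau=0$ and $\tau=1$. So we may assume that $\tilde g$ is polynomial in $(x,\tau)$, has the same ends, is bounded by $b+1$ and satisfies (5.1).

Let $\rho_{\min}>0$ and $\rho_{\max}$ be the extreme values of $|\rho|$ on $\Sigma\times\{|u|\le b+1\}$. Approximating $\overline{\rho(x,\tilde g_\tau(x))}$ gives a polynomial $v_\tau(x)$ in $(x,\tau)$ with
$$\|v_\tau\|_\infty\le\rho_{\max}+1,\qquad\Big|\int\rho(\cdot,\tilde g_\tau)\,v_\tau\,\sigma\Big|\ge\tfrac12\rho_{\min}^2 .$$
The entire functions $F_\tau(c)=\mathcal M(\tilde g_\tau+cv_\tau)$ are therefore bounded on the unit disc, and $|F_\tau'(0)|$ is bounded below. Both bounds are independent of $\tau$ and of $\eta$. Consequently each $F_\tau$ is injective on a disc of fixed radius about $0$, and the image of this disc contains a disc of fixed radius about $F_\tau(0)$.

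For small $\eta$, the equation $F_\tau(c)=\mathcal M(g_0)+\tau m$ thus has a unique solution $c(\tau)$ in the first disc. It is smooth in $\tau$ by the implicit function theorem, and it vanishes at $\tau=0$ and $\tau=1$. The path $g_\tau=\tilde g_\tau+c(\tau)v_\tau$ has the required properties. $\square$

*Proof of Lemma 3.2.* Let $x$ range over a small bounded complex neighbourhood of $S^{n-1}$, on which $\operatorname{Re}P$ is bounded below by a positive constant. For $\operatorname{Re}v>0$ put $s=v^{1/d}P(x)^{-1/d}$. Then
$$c_n\,e^{-S(sx)}s^{n-1}\,ds=e^{-A(x,v)}\,dv,$$
where $A$ is holomorphic. As $|v|\to\infty$, uniformly in $x$,
$$A=v+O(|v|^{1-1/d}),\qquad\partial_vA=1+O(|v|^{-1/d}).$$
Since $|v+t|\ge|v|$ for $t\ge0$, it follows that
$$\int_0^\infty e^{-A(x,v+t)}\,dt=e^{-A(x,v)}(1+o(1)).$$
For large $|v|$, this integral may therefore be written $e^{-B(x,v)}$, where $B=v+o(|v|)$ is holomorphic.

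Let $\lambda$ be large. By Rouché's theorem, the equation $B(x,v)=\lambda$ has exactly one solution in $\{|v-\lambda|<\lambda/2\}$, counted with multiplicity. This solution $v(x,\lambda)$ is analytic in $(x,\lambda)$, and $v/\lambda\to1$ uniformly in $x$. Differentiating $e^{-B(x,v)}=e^{-\lambda}$ in $\lambda$ gives $e^{-A}\partial_\lambda v=e^{-\lambda}$. It remains to take $r=v^{1/d}P(x)^{-1/d}$. $\square$
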